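\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On confinement for the aggregation equation with weakly attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much attraction is needed to keep the solutions of the aggregation equation with a repulsive-attractive potential $w(|x|)$ bounded for all times. We show that $r^2w'(r)\to\infty$ is enough in every dimension, and that the exponent $2$ is optimal. The previous condition was $rw'(r)\to\infty$. We also give a criterion at a single length scale that confines the mass however fast the attraction decays. It locates the confinement threshold of the Morse potentials up to a dimensional constant. All bounds are independent of the number of particles and require no symmetry of the data.
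\end{abstract}

\section{Introduction}
Let $W(x)=w(|x|)$ be a potential on $\R^d$, repulsive ($w'<0$) at short distances and attractive ($w'>0$) at long ones. We consider probability measures $\rho_t$ evolving by the aggregation equation
\begin{equation}\label{eq:agg}
\partial_t\rho=\nabla\cdot\big(\rho\,\nabla W*\rho\big),
\end{equation}
whose atomic solutions are the particle systems
\begin{equation}\label{eq:ode}
\dot x_i=-\frac1n\sum_{j\ne i}\nabla W(x_i-x_j),\qquad i=1,\dots,n.
\end{equation}
The standard examples are the power-law and Morse potentials
\begin{align}
w(r)&=\frac{r^\gamma}{\gamma}-\frac{r^\alpha}{\alpha}, &&\gamma>\alpha,\label{eq:power}\\
w(r)&=a\,e^{-r/\ell}-e^{-r}, &&a>0,\quad 0<\ell<1,\label{eq:morse}
\end{align}
where $r^0/0$ stands for $\log r$. The \emph{confinement problem} asks for which $w$ the support of a solution, or at least its variance, stays bounded as $t\to\infty$. For \eqref{eq:ode} the bound should not depend on $n$.

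In models of animal groups, confinement decides whether a large swarm holds together \cite{MEBS,DCBC,LTB}. It also provides the compactness needed to study convergence to equilibrium. The static question is well understood. Compactly supported minimizers of the interaction energy exist for a wide class of potentials that are not H-stable \cite{CCP}, see also \cite{SST}, and diameter bounds for discrete minimizers were proved in \cite{CCH,CP}. For \eqref{eq:morse} this class contains the range $a\ell^d<1$.

Much less is known about the evolution. Carrillo, Di Francesco, Figalli, Laurent and Slep\v{c}ev \cite{CDFLS2} confined the measure solutions of \cite{CDFLS} when $\sqrt r\,w'(r)$ is large at infinity. Balagu\'e, Carrillo and Yao \cite{BCY} weakened this to $rw'(r)\to\infty$, and treated bounded densities with Newtonian repulsion when $r^{1/d}w'(r)\to\infty$. Their simulations suggest that less attraction suffices, and the optimal condition was left open. To our knowledge these are still the best general results. They force $w$ to grow faster than a logarithm, so they exclude every potential that is bounded at infinity. For attractive potentials with nonlinear diffusion the same difficulty is discussed in \cite{CCY}, and Shu \cite{Shu1,Shu2} overcame it in one dimension and for radial solutions in the plane.

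We determine the optimal exponent. If the repulsive force has a nonincreasing majorant with finite first moment, then $r^2w'(r)\to\infty$ confines the support (Theorem~\ref{thm:support}). The exponent $2$ cannot be increased in any dimension, even for analytic potentials (Corollary~\ref{cor:sharp}). For faster decay, the mass is still confined if attraction outweighs this first moment at one length scale (Theorem~\ref{thm:mass}), and so is the support if the decay is algebraic and the force is bounded near the origin. In particular, the Morse potential confines the mass if $a\ell\le c_d$ and fails to do so if $a\ell\ge1$. Thus the relevant quantity for the dynamics is $a\ell$, and not $a\ell^d$. For power laws, \eqref{eq:ode} is confined uniformly in $n$ exactly when $\alpha>-1$. In one dimension, the role of the first moment of the force was predicted by the long-wave analysis of \cite{LTB}.

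Our approach resembles the argument of Carrillo, Chipot and Huang \cite{CCH}. They select the two particles realising the diameter, subtract their equations, and project on the line joining them. Monotonicity of the attractive force then gives a bound independent of $n$. When the attraction is weak this fails, since an extreme particle can be pushed outwards by its neighbours. We replace the two particles by two \emph{groups}, selected by maximising a functional with a strictly convex term in their masses. Maximality forces the groups to be separated by a hyperplane near which there is little mass, so their net interaction is attractive. The exchange argument behind this is akin to Hartigan's step in $k$-means clustering \cite{Har,TV}. Section~2 applies it first to two groups and then to a lattice of groups. Section~3 shows that the conditions are sharp, using solutions carried by a line.

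\section{Confinement of solutions}

We assume $w\in C^1(0,\infty)$, set $\nabla W(0)=0$, and label the mass by $\omega\in\Omega=(0,1)$. For $2\le p\le\infty$, a \emph{$p$-solution} is a measurable map $X:[0,\infty)\times\Omega\to\R^d$ with $X_0\in L^p(\Omega)$ that satisfies
\begin{equation}\label{eq:lag}
\dot X_t(\omega)=-\int_\Omega\nabla W\big(X_t(\omega)-X_t(\omega')\big)\,d\omega'
\end{equation}
in integrated form, and for which $\int_\Omega|\nabla W(X_t(\cdot)-X_t(\omega'))|\,d\omega'$ is bounded in $L^p$ on bounded time intervals. Then $t\mapsto X_t$ is locally Lipschitz in $L^p$, and differentiable for a.e.\ $t$ in $L^q$ for finite $q\le p$. The law $\rho_t$ of $X_t$ solves \eqref{eq:agg}. The centre of mass is conserved, and we always take $\int_\Omega X_t=0$.

This notion covers the usual ones. Solutions of \eqref{eq:ode} correspond to step functions. By the superposition principle \cite[Theorem 8.2.1]{AGS}, a narrowly continuous solution of a continuity equation whose velocity lies in $L^2(\rho_t\,dt)$ is the law of a random integral curve. Hence, if $|w'(r)|\le C(1+r)$, every weak solution of \eqref{eq:agg} with locally bounded variance comes from a $2$-solution. By Gronwall's lemma this is a $p$-solution whenever $X_0\in L^p$. Likewise, if $\nabla W$ is locally integrable, solutions whose density and support are bounded locally in time come from $\infty$-solutions.

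In what follows $f$ is a nonnegative nonincreasing function on $(0,\infty)$, which will bound the repulsion, and
\[
\kappa=\int_0^\infty rf(r)\,dr .
\]

\subsection{The interface between two groups}

Fix $X\in L^2(\Omega;\R^d)$. A \emph{group} is a measurable function $\theta:\Omega\to[0,1]$. Its mass is $\int\theta$, and if this is positive its centre is $\bar x(\theta)=\int\theta X/\int\theta$. Given two groups $\theta_1,\theta_2$ and a unit vector $\nu$, we write
\[
r=|X(\omega)-X(\omega')|,\quad s=\big(X(\omega)-X(\omega')\big)\cdot\nu,\quad
\langle F\rangle=\iint F\,\theta_1(\omega)\theta_2(\omega')\,d\omega\,d\omega' .
\]
The force exerted by $\theta_2$ on $\theta_1$ in the direction $\nu$ is $-\langle w'(r)s/r\rangle$, where the integrand is zero at $r=0$.

\begin{lem}\label{lem:interface}
Let $\theta_1,\theta_2$ have positive mass, and let $0<\tau\le1$ and $0<K\le\infty$. Suppose that
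\begin{equation}\label{eq:gap}
\big(\bar x(\sigma_1)-\bar x(\sigma_2)\big)\cdot\nu\ge\Big(\frac{m_1m_2^\tau}{K}\Big)^{\frac1{1+\tau}}
\end{equation}
for all groups $\sigma_i\le\theta_i$ of masses $m_i>0$. Then there is $z\in\R$ such that $X\cdot\nu\ge z$ a.e.\ on $\{\theta_1>0\}$ and $X\cdot\nu\le z$ a.e.\ on $\{\theta_2>0\}$. If $K<\infty$, the masses $m_i(\delta)$ of $\theta_i\mathbf 1_{\{|X\cdot\nu-z|\le\delta\}}$ satisfy
\begin{equation}\label{eq:slab}
m_1(\delta)\,m_2(\delta)^\tau\le K(2\delta)^{1+\tau}\qquad\text{for all }\delta>0.
\end{equation}
If moreover $\tau=1$, then
\begin{equation}\label{eq:pairs}
\langle\mathbf 1_{\{s\le\delta\}}\rangle\le4K\delta^2\qquad\text{and}\qquad\langle f(s)\rangle\le8K\kappa .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:gap}, there is no $y$ for which $\theta_1\mathbf 1_{\{X\cdot\nu<y\}}$ and $\theta_2\mathbf 1_{\{X\cdot\nu>y\}}$ both have positive mass. We may thus take for $z$ the essential infimum of $X\cdot\nu$ on $\{\theta_1>0\}$. For the groups defining $m_i(\delta)$, the left side of \eqref{eq:gap} is at most $2\delta$, which gives \eqref{eq:slab}.

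If $s\le\delta$, both points lie within $\delta$ of the hyperplane $\{x\cdot\nu=z\}$. Hence
\[
\langle\mathbf 1_{\{s\le\delta\}}\rangle\le m_1(\delta)m_2(\delta)\le4K\delta^2=8K\int_0^\delta r\,dr .
\]
The superlevel sets of $f$ are intervals starting at $0$, so the layer cake formula yields the last bound.
\end{proof}

We shall obtain \eqref{eq:gap} from strict convexity. For a function $g$ on $[-m_1,m_2]$, set
\[
[g]=\frac{g(m_2)-g(0)}{m_2}+\frac{g(-m_1)-g(0)}{m_1}.
\]
This is linear in $g$, and nonnegative when $g$ is convex.

\begin{lem}\label{lem:convex}
Let $0<m_1\le M$, $m_2>0$, $0<\tau\le1$ and $\beta=\tau/(1+\tau)$. Then $g(u)=(M+u)^{1+\beta}$ satisfies
\[
[g]\ge c_\tau\Big(\frac{m_1m_2^\tau}{M}\Big)^{\frac1{1+\tau}},\qquad c_\tau=\frac{\beta(1+\beta)}2 .
\]
\end{lem}

\begin{proof}
Since $g''\ge2c_\tau(M+m_2)^{-1/(1+\tau)}$ on $(-m_1,m_2)$ and $[u^2]=m_1+m_2$, we have $[g]\ge c_\tau(m_1+m_2)(M+m_2)^{-1/(1+\tau)}$. Now use $(m_1+m_2)/(M+m_2)\ge m_1/M$ and $(m_1+m_2)^\tau\ge m_2^\tau$.
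\end{proof}

\subsection{Confinement of the support: Slowly decaying attraction}

We first split the mass into an outer group and the rest.

\begin{thm}\label{thm:support}
Let $X$ be an $\infty$-solution.
\begin{itemize}
\item[(a)] Suppose that $w'\ge-f$ with $\kappa<\infty$, and that $r^2w'(r)\ge2^{15}\kappa$ for $r\ge r_0>0$. Then
\[
\|X_t\|_\infty\le2\max\{\|X_0\|_\infty,2r_0\}\qquad\text{for all }t\ge0 .
\]
\item[(b)] Suppose that $\sup_t\|\rho_t\|_{L^\infty}<\infty$, that $w'(r)\ge-Cr^{-b}$ near $0$, and that $r^{1+\tau}w'(r)\to\infty$ as $r\to\infty$ for some $\tau\in(0,1]$ with $(d-1)\tau<d+1-b$. Then $\sup_t\|X_t\|_\infty<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
In case (a) take $\tau=1$ and $L=\max\{\|X_0\|_\infty,2r_0\}$. In case (b) fix $r_0$ with $w'\ge0$ on $[r_0,\infty)$, and let $L\ge\max\{\|X_0\|_\infty,2r_0\}$ be large. With $\beta=\tau/(1+\tau)$, define
\[
H(t)=\max_\theta\Big\{\Big|\int\theta X_t\Big|+LM^{1+\beta}-2LM\Big\},\qquad M=\int\theta .
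\]
The maximum is over all groups, and it is attained by weak-$*$ compactness. The function $H$ is nonnegative and locally Lipschitz, and $H(0)=0$.

If $H(t)=0$ then $\|X_t\|_\infty\le2L$, as one sees by testing with $\theta=\mathbf 1_{\{X_t\cdot\nu>2L\}}$ for all unit vectors $\nu$. Since $\|X_t\|_\infty$ is continuous, it is enough to show that $H'(t)\le0$ for a.e.\ $t$ with $H(t)>0$ and $\|X_t\|_\infty\le3L$.

Fix such a time, at which $H$ is differentiable and \eqref{eq:lag} holds in $L^2$. Let $\theta_1$ be a maximizer, of mass $M$. Let $\nu$ be the direction of $\int\theta_1X_t$, and put $\theta_2=1-\theta_1$. Since $H(t)>0$,
\begin{equation}\label{eq:far}
\int\theta_1X_t\cdot\nu>LM .
\end{equation}
In particular $0<M<1$. The function $t'\mapsto H(t')-\int\theta_1X_{t'}\cdot\nu$ has a minimum at $t$, and the forces inside $\theta_1$ cancel. Therefore
\begin{equation}\label{eq:Hprime}
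H'(t)=\int\theta_1\dot X_t\cdot\nu=-\langle w'(r)s/r\rangle .
\end{equation}

Let $\sigma_i\le\theta_i$ have masses $m_i>0$, and let $g(u)=(M+u)^{1+\beta}$. Comparing $\theta_1$ with $\theta_1-\sigma_1$ and with $\theta_1+\sigma_2$ gives
\[
\bar x(\sigma_1)\cdot\nu\ge2L+L\,\frac{g(-m_1)-g(0)}{m_1},\qquad
\bar x(\sigma_2)\cdot\nu\le2L-L\,\frac{g(m_2)-g(0)}{m_2}.
\]
We subtract these inequalities and apply Lemma~\ref{lem:convex}. This proves \eqref{eq:gap} with $K=M(c_\tau L)^{-1-\tau}$. In particular $0\le s\le r\le6L$ for the pairs in \eqref{eq:Hprime}.

Since the centre of mass is zero, \eqref{eq:far} gives $\langle s\rangle=\int\theta_1X_t\cdot\nu>LM$. The pairs with $r<L/2$ contribute at most $LM/2$ to $\langle s\rangle$. Writing $(w')_-$ for the negative part of $w'$, we obtain
\begin{equation}\label{eq:balance}
H'(t)\le\big\langle (w')_-(r)\,\mathbf 1_{\{r>0\}}\big\rangle-\frac{LM}2\inf_{L/2\le r\le6L}\frac{w'(r)}r .
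\end{equation}

\underline{Case (a).} Here $c_1=3/8$ and $(w')_-(r)\le f(r)\le f(s)$. By \eqref{eq:pairs},
\[
H'(t)\le\Big(\frac{512}9-\frac{2^{15}}{432}\Big)\frac{\kappa M}{L^2}\le0 .
\]

\underline{Case (b).} By the density bound and \eqref{eq:slab},
\[
\langle\mathbf 1_{\{r\le\delta\}}\rangle\le m_1(\delta)\min\{m_2(\delta),C\delta^d\}\le CML^{-1-\tau}\delta^{1+\tau+d(1-\tau)},
\]
with $C$ independent of $L$ and $t$. The exponent of $\delta$ exceeds $b$. Summing over the shells $\delta/2<r\le\delta$ with $\delta=2^{-j}r_0$, we bound the first term in \eqref{eq:balance} by $CML^{-1-\tau}$. As $r^{1+\tau}w'(r)\to\infty$, the second term dominates for $L$ large.
\end{proof}

\begin{rem}[Newtonian repulsion]
For $b=d-1$, part (b) allows any $\tau\le1$ with $\tau<2/(d-1)$. The condition $r^{1/d}w'\to\infty$ of \cite{BCY} is thus replaced by $r^2w'\to\infty$ in the plane, and by $r^{2-\varepsilon}w'\to\infty$ in $\R^3$. For \eqref{eq:power} with $\alpha=2-d<\gamma\le2$, the density bound for classical solutions is standard \cite{FH}, since $\dot\rho\le\rho\,(C\|\rho\|_\infty^{(2-\gamma)/d}-c\rho)$ along characteristics. In $\R^3$ we therefore reach the whole range $-1<\gamma\le2$, while the earlier condition requires $\gamma>2/3$.
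\end{rem}

\subsection{Confinement of the mass: General attraction}

If the attraction decays quickly, the bulk cannot hold the outer group. Instead we cut the mass into cells of bounded size, in such a way that any two cells attract each other.

\begin{thm}\label{thm:mass}
For $2\le p<\infty$ there are constants $c_{d,p},C_{d,p}>0$ with the following property. Suppose that, for some $\lambda,R>0$,
\begin{equation}\label{eq:hyp}
w'(r)\ge\lambda r-f(r)\ \text{ on }(0,R],\qquad w'\ge0\ \text{ on }[R,\infty),\qquad\kappa\le c_{d,p}\,\lambda R^3 .
\end{equation}
Then every $p$-solution satisfies $\|X_t\|_p\le C_{d,p}\,(R+\|X_0\|_p)$ for all $t\ge0$.
\end{thm}

\begin{proof}
All constants in this proof depend only on $d$ and $p$.

\vskip 4pt
\underline{The functional.} Let $\varphi(x)=(1+|x|^2)^{p/2}$ and $h(x)=(1+|x|^2)^{p/2-1}$. For $k\in\Z^d$ let
\[
T_k(x)=\varphi(k)+\nabla\varphi(k)\cdot(x-k),\qquad B_k=\varphi-T_k .
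\]
Since $ph\,I\le D^2\varphi\le p(p-1)h\,I$, Taylor's formula gives
\begin{equation}\label{eq:bregman}
c\,(h(x)+h(k))|x-k|^2\le B_k(x)\le C\,(h(x)+h(k))|x-k|^2 .
\end{equation}
For the lower bound, use the quarter of the segment $[k,x]$ next to the endpoint of larger norm.

If $j$ is a lattice point nearest to $x$, then $B_j(x)+h(j)\le Ch(x)$. By \eqref{eq:bregman} there is thus a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:Lambda}
B_k(x)\le B_j(x)+h(k)+h(j)\ \text{ for all }j\in\Z^d\quad\Longrightarrow\quad|x-k|\le\Lambda .
\end{equation}

Replacing $X$ by $X/A$ changes $(\lambda,R,\kappa)$ into $(\lambda,R/A,\kappa/A^3)$, so we may assume $R=5\Lambda$. Since $f(r)\le2\kappa/r^2$, a small $c_{d,p}$ ensures that
\begin{equation}\label{eq:positive}
w'>0\quad\text{on }[\Lambda,R].
\end{equation}

Call $k,l\in\Z^d$ \emph{neighbours}, written $k\sim l$, if $0<|k-l|\le3\Lambda$. For a nonnegative sequence $M=(M_k)$ define
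\[
\mathcal N(M)=\eta\sum_{\{k,l\}:\,k\sim l}\big(h(k)+h(l)\big)N(M_k,M_l),\qquad
N(u,v)=\frac{u^{3/2}+v^{3/2}}{(u+v)^{1/2}},
\]
with $N(0,0)=0$. We have $N(u,v)=(u+v)\psi(u/(u+v))$, where $\psi(y)=y^{3/2}+(1-y)^{3/2}$ is convex and $C^1$ on $[0,1]$. Hence $N$ is convex and Lipschitz on $[0,\infty)^2$. As $h(l)\le Ch(k)$ for $k\sim l$, we can fix $\eta>0$ so that
\begin{equation}\label{eq:lip}
|\mathcal N(M)-\mathcal N(M')|\le\sum_kh(k)|M_k-M_k'| .
\end{equation}

A \emph{partition} is a family of groups $\theta=(\theta_k)_{k\in\Z^d}$, of masses $M_k$, with $\sum_k\theta_k=1$ and $\sum_kM_k\varphi(k)<\infty$. For $X\in L^p$ set
\[
J(X,\theta)=\sum_k\int\theta_kT_k(X)+\mathcal N(M)=\int\varphi(X)-\sum_k\int\theta_kB_k(X)+\mathcal N(M).
\]
We will show that $G(t)=\max_\theta J(X_t,\theta)$ is nonincreasing.

\vskip 4pt
\underline{Optimal partitions.} By \eqref{eq:bregman} we have $B_k(x)\ge c\varphi(k)-C\varphi(x)$. Also $0\le\mathcal N(M)\le\sum_kM_kh(k)$, and $h=o(\varphi)$ at infinity. Thus $\sum_kM_k\varphi(k)$ is bounded along a maximizing sequence. Pass to a subsequence along which every $\theta_k$ converges weakly-$*$. The bound shows that the limit is a partition and, by \eqref{eq:lip}, that $\mathcal N$ converges. Since $B_k\ge0$, Fatou's lemma shows that the limit is a maximizer.

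Let $\theta$ be a maximizer. Then $B_k(X)\le B_j(X)+h(k)+h(j)$ a.e.\ on $\{\theta_k>0\}$. Otherwise, by \eqref{eq:lip}, moving the offending part of $\theta_k$ to $\theta_j$ would increase $J$. From \eqref{eq:Lambda} we get
\begin{equation}\label{eq:cell}
|X-k|\le\Lambda\qquad\text{a.e.\ on }\{\theta_k>0\}.
\end{equation}
Together with \eqref{eq:bregman} and \eqref{eq:lip}, this gives
\begin{equation}\label{eq:compare}
\Big|G(t)-\int\varphi(X_t)\Big|\le C\int h(X_t)\le\frac12\int\varphi(X_t)+C .
\end{equation}

\vskip 4pt
\underline{Any two cells attract.} Let $k\ne l$ with $M_k,M_l>0$. We use the notation of Section~2.1 for the groups $\theta_k,\theta_l$, with $\nu$ the direction of $\nabla\varphi(k)-\nabla\varphi(l)$. We claim that
\begin{equation}\label{eq:claim}
F_{kl}:=\langle w'(r)s/r\rangle\ge0,\qquad\text{with strict inequality if }k\sim l .
\end{equation}
Since $F_{kl}=F_{lk}$, we may assume $M_k\le M_l$.

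Take $\sigma_1\le\theta_k$ and $\sigma_2\le\theta_l$ of masses $m_1,m_2>0$. Let $g(u)$ be the value of $\mathcal N$ when $(M_k,M_l)$ is replaced by $(M_k+u,M_l-u)$. Neither moving $\sigma_1$ to cell $l$ nor moving $\sigma_2$ to cell $k$ increases $J$. Hence
\[
(T_k-T_l)(\bar x(\sigma_1))\ge\frac{g(-m_1)-g(0)}{m_1},\qquad
(T_k-T_l)(\bar x(\sigma_2))\le-\frac{g(m_2)-g(0)}{m_2}.
\]
Subtracting, and using that $g$ is convex,
\begin{equation}\label{eq:exchange}
|\nabla\varphi(k)-\nabla\varphi(l)|\,\big(\bar x(\sigma_1)-\bar x(\sigma_2)\big)\cdot\nu\ge[g]\ge0 .
\end{equation}
Lemma~\ref{lem:interface} with $K=\infty$ gives $s\ge0$. If $k$ and $l$ are not neighbours, then $r>\Lambda$ by \eqref{eq:cell}. So $w'(r)\ge0$, and \eqref{eq:claim} follows.

Suppose now that $k\sim l$. The function
\[
g(u)-\eta\,\frac{h(k)+h(l)}{(M_k+M_l)^{1/2}}\,(M_k+u)^{3/2}
\]
is still convex. Moreover $M_k+M_l\le2M_l$ and $|\nabla\varphi(k)-\nabla\varphi(l)|\le C(h(k)+h(l))$. Therefore \eqref{eq:exchange} and Lemma~\ref{lem:convex} give \eqref{eq:gap} with $\tau=1$ and $K=C_1M_kM_l$, for a constant $C_1$.

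Put $\delta_1=(8C_1)^{-1/2}$. By \eqref{eq:pairs}, the pairs with $s\le\delta_1$ carry at most half of the total weight $M_kM_l$. Thus $\langle s\rangle\ge\delta_1M_kM_l/2$. By \eqref{eq:cell} we have $0\le s\le r\le5\Lambda=R$, so \eqref{eq:hyp} and \eqref{eq:pairs} yield
\[
F_{kl}\ge\lambda\langle s\rangle-\langle f(s)\rangle\ge\Big(\frac{\lambda\delta_1}2-8C_1\kappa\Big)M_kM_l>0
\]
if $c_{d,p}$ is small. This proves \eqref{eq:claim}.

\vskip 4pt
\underline{Monotonicity.} Let $\theta$ be optimal at time $t$. For every $t'$,
\[
G(t')-G(t)\ge J(X_{t'},\theta)-J(X_t,\theta)=\sum_k\int\theta_k\nabla\varphi(k)\cdot(X_{t'}-X_t).
\]
By \eqref{eq:cell}, $\sum_k\theta_k|\nabla\varphi(k)|\le C(1+|X_t|)^{p-1}$, which is bounded in $L^{p/(p-1)}$ locally in time. Exchanging the roles of $t$ and $t'$, we see that $G$ is locally Lipschitz. Letting $t'\to t$ from both sides and using that $\nabla W$ is odd, we find for a.e.\ $t$
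\begin{equation}\label{eq:Gprime}
G'(t)=\sum_k\int\theta_k\nabla\varphi(k)\cdot\dot X_t=-\frac12\sum_{k\ne l}|\nabla\varphi(k)-\nabla\varphi(l)|\,F_{kl}\le0 .
\end{equation}
The sums converge absolutely by H\"older's inequality. Now \eqref{eq:compare} gives $\int\varphi(X_t)\le C\int\varphi(X_0)$, and we conclude by undoing the scaling.
\end{proof}

A moment bound can be turned into a bound on the support by looking at the outermost particles, as in \cite{BCY}. This gives confinement of the support for tails of any algebraic order.

\begin{cor}\label{cor:algebraic}
Assume \eqref{eq:hyp}, that $w'$ is bounded on $(0,R]$, and that $r^pw'(r)\to\infty$ as $r\to\infty$. Then every $\infty$-solution satisfies $\sup_t\|X_t\|_\infty\le L$, where $L$ depends only on $d$, $p$, $w$ and $\|X_0\|_\infty$.
\end{cor}

\begin{proof}
Take $L\ge\max\{\|X_0\|_\infty,2R+2\}$. By Theorem~\ref{thm:mass}, $\rho_t(\{|y|>L/2\})\le CL^{-p}$, which is at most $1/2$ for $L$ large. Put $u(t)=(\|X_t\|_\infty-L)_+$, and work on the initial time interval where $u\le1$.

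At a point $x=X_t(\omega)$ with $|x|>L$, the radial velocity is
\[
\int\frac{w'(r)}r\,(y-x)\cdot\frac x{|x|}\,d\rho_t(y),\qquad r=|x-y| .
\]
The points with $r\le R$ contribute at most $CL^{-p}$. Those with $|y|\le L/2$ contribute at most $-\frac18\inf_{[L/2,2L]}w'$. The sum of these two terms is negative for $L$ large. The remaining points have $w'(r)\ge0$ and $(y-x)\cdot x/|x|\le u$, so they contribute at most $C_Lu$. Hence $u(t)\le C_L\int_0^tu$, and $u\equiv0$.
\end{proof}

Without any condition on the rate of decay, we obtain the following description of the long-time behaviour.

\begin{cor}\label{cor:limit}
Assume \eqref{eq:hyp} with $p=2$, that $w'$ is bounded, and that $w'>0$ on $[R,\infty)$. For every $2$-solution, $(\rho_t)_{t\ge0}$ is tight. Each limit point $\rho_\infty$ as $t\to\infty$ is stationary, that is, $\nabla W*\rho_\infty=0$ holds $\rho_\infty$-a.e., and is supported in $B(0,R/2)$. In particular $\rho_t(B(0,R))\to1$.
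\end{cor}

\begin{proof}
Theorem~\ref{thm:mass} gives tightness, and shows that limit points have finite variance and mean zero. The potential is Lipschitz and bounded below. The chain rule gives
\[
\frac d{dt}\,\frac12\iint W(x-y)\,d\rho_t(x)\,d\rho_t(y)=-\|\dot X_t\|_2^2 .
\]
Here we use that the distance between two trajectories has zero derivative at a.e.\ time at which it vanishes. Hence $\int_0^\infty\|\dot X_t\|_2^2\,dt<\infty$.

Let $\rho_{t_j}\rightharpoonup\rho_\infty$ with $t_j\to\infty$. Choose $t_j'\in[t_j,t_j+1]$ with $\|\dot X_{t_j'}\|_2\to0$. Since $\|X_{t_j'}-X_{t_j}\|_2\to0$, also $\rho_{t_j'}\rightharpoonup\rho_\infty$. For $\zeta\in C_c^\infty(\R^d;\R^d)$, the function $(\zeta(x)-\zeta(y))\cdot\nabla W(x-y)$ is bounded and continuous. Its integral against $\rho_{t_j'}\otimes\rho_{t_j'}$ equals $-2\int\zeta(X_{t_j'})\cdot\dot X_{t_j'}$, which tends to zero. So $\rho_\infty$ is stationary.

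A map with law $\rho_\infty$ is then a constant $2$-solution, and all the $F_{kl}$ in \eqref{eq:Gprime} vanish. By \eqref{eq:claim}, no two occupied cells are neighbours. For occupied cells with $|k-l|>3\Lambda$, the vector $\nu$ is the direction of $k-l$, because $p=2$. Then $s>\Lambda$ by \eqref{eq:cell}, and $F_{kl}>0$ by \eqref{eq:positive} and our hypothesis. Hence only one cell is occupied, and the support has diameter at most $2\Lambda=2R/5$.
\end{proof}

\section{Sharpness in one dimension}

A solution on $\R$ gives a solution on $\R^d$ carried by a line. One-dimensional examples therefore limit what can hold in any dimension.

\subsection{Spreading for integrable tails}

We use the standard entropy computation for positive definite kernels. Write $\widehat w(\xi)=\int_\R w(|y|)e^{-i\xi y}\,dy$.

\begin{thm}\label{thm:spread}
Let $w\in C^3([0,\infty))$, with $w',w'',w'''$ bounded, $w,w',w''$ integrable and $w'(0)\le0$. If $\widehat w(\xi)>0$ for $\xi\ne0$, then in every dimension there is an $\infty$-solution with $\sup_t\|X_t\|_2=\infty$.
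\end{thm}

\begin{proof}
Extend $w'$ to a $C^2$ function $F$ on $\R$ that is bounded together with its first two derivatives. The equation
\[
\dot Y(\omega)=-\int_0^\omega F\big(Y(\omega)-Y(\omega')\big)\,d\omega'+\int_\omega^1F\big(Y(\omega')-Y(\omega)\big)\,d\omega',\qquad Y_0(\omega)=\omega-\tfrac12,
\]
has a global solution in $C^1([0,1])$, because its right side is locally Lipschitz with linear growth. The derivative $Z=\partial_\omega Y$ solves $\dot Z=-2w'(0)-qZ$ with $|q|\le\|F'\|_\infty$, so it stays positive. Thus $Y_t$ is increasing, $X_t=Y_te_1$ is an $\infty$-solution, and $q(\omega)=\int w''(|Y(\omega)-Y(\omega')|)\,d\omega'$.

Let $u_t$ be the density of the law of $Y_t$. Its entropy $S=-\int u\log u=\int_\Omega\log Z$ satisfies
\[
S'=-2w'(0)\int u^2-\iint w''(|y-y'|)u(y)u(y')\,dy\,dy'=\frac1{2\pi}\int\xi^2\,\widehat w(\xi)\,|\widehat u(\xi)|^2\,d\xi .
\]
Suppose that the variance never exceeds $V$. Then $|\widehat u(\xi)|^2\ge1-V\xi^2$, so $S'$ is bounded below by a positive constant. This contradicts the Gaussian bound $S\le\frac12\log(2\pi eV)$.
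\end{proof}

\begin{cor}\label{cor:sharp}
For every $d\ge1$ and $\varepsilon>0$ there is a real analytic potential with $r^{2+\varepsilon}w'(r)\to\infty$ which admits a compactly supported solution of unbounded variance.
\end{cor}

\begin{proof}
Take $w(r)=A/\cosh(2r)-(1+r^2)^{-k/2}$ with $1<k<1+\varepsilon$. The transform of the first term is $\pi A/(2\cosh(\pi\xi/4))$. Shifting the contour shows that the transform of the second is $O(e^{-y|\xi|})$ for every $y<1$. Since $\pi/4<1$, we have $\widehat w>0$ for $A$ large.
\end{proof}

\subsection{Morse and power-law potentials}

\begin{thm}\label{thm:morse}
Let $w$ be the Morse potential \eqref{eq:morse}. There is $c_d>0$ such that, if $a\ell\le c_d$, every $2$-solution satisfies $\|X_t\|_2\le C_{d,2}(1+\|X_0\|_2)$, and Corollary~\ref{cor:limit} holds with $R=1$. If $a\ell\ge1$, there is a compactly supported solution of unbounded variance.
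\end{thm}

\begin{proof}
We have $w'(r)=e^{-r}-f(r)$ with $f(r)=(a/\ell)e^{-r/\ell}$ and $\kappa=a\ell$. On $(0,1]$ we have $e^{-r}\ge r/e$. For $r\ge1$,
\[
e^rf(r)\le e\,a\ell\,\ell^{-2}e^{-1/\ell}\le4a\ell/e .
\]
So for small $a\ell$ we have $w'>0$ on $[1,\infty)$, and \eqref{eq:hyp} holds with $R=1$ and $\lambda=1/e$.

If $a\ell\ge1$, then $w'(0)<0$ and $\widehat w(\xi)=2a\ell/(1+\ell^2\xi^2)-2/(1+\xi^2)>0$ for $\xi\ne0$. Theorem~\ref{thm:spread} applies.
\end{proof}

For $d\ge2$ and $\ell^{-1}\le a<\ell^{-d}$, compactly supported minimizers exist by \cite{CCP}, yet some measure solutions spread. Failure of H-stability is therefore not sufficient for confinement of the dynamics.

\begin{thm}\label{thm:power}
Let $w$ be the power law \eqref{eq:power}. The solutions of \eqref{eq:ode} starting in the unit ball are bounded uniformly in $t$ and $n$ if and only if $\alpha>-1$.
\end{thm}

\begin{proof}
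If $\alpha>-1$, then $f(r)=r^{\min\{\alpha-1,0\}}\mathbf 1_{(0,1)}(r)$ has $\kappa<\infty$, and $r^2w'(r)\sim r^{\gamma+1}\to\infty$. Theorem~\ref{thm:support}(a) applies.

Let $\alpha\le-1$, and start from distinct points $x_1<\dots<x_n$ on a line. The energy decreases, is bounded below and is infinite at collisions. So the solution is global and keeps its order. Suppose that its diameter never exceeds $D$, where $D$ is independent of $n$. Since $\sum_i(x_{i+k}-x_i)\le kD$, the Cauchy--Schwarz inequality gives
\[
\sum_{i<j}\frac1{x_j-x_i}\ge\sum_{k=1}^{n-1}\frac{(n-k)^2}{kD}\ge\frac{c\,n^2\log n}D .
\]
On $(0,D]$ we have $r^\alpha-r^\gamma\ge c_D/r-C_D$ with $c_D>0$. Thus the variance $V$ satisfies
\[
V'=\frac1{n^2}\sum_{i\ne j}\big(|x_i-x_j|^\alpha-|x_i-x_j|^\gamma\big)\ge1
\]
for all $t$, once $n$ is large. This contradicts $V\le D^2$.
\end{proof}

\begin{rem}[What remains open]
We have not treated general borderline tails, for which $r^2w'(r)$ stays small but $\int^\infty rw'(r)\,dr$ diverges. For the Morse potential we confine the mass and not the support, and the range $c_d<a\ell<1$ is undecided. Finally, our spreading solutions are singular measures when $d\ge2$. For the analytic potentials of Corollary~\ref{cor:sharp}, continuous dependence on the data rules out a bound that is uniform over smooth densities supported in the unit ball. Each such density might still be confined individually.
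\end{rem}

\end{document}
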